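\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EFX}{\textup{EFX}}
\newcommand{\PO}{\textup{PO}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Fair and Efficient Lexicographic Allocations, One Pick at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosseini, Sikdar, Vaish, and Xia proved that, under lexicographic preferences, the allocations that are envy-free up to any good (\EFX{}) and Pareto optimal are exactly the outputs of a two-phase picking algorithm. To reach a given allocation, their proof extracts a picking sequence and then repairs it by repeated exchanges. We give a proof with no repair stage. Each agent points to the owner of her favorite remaining good, and following these arrows from an agent who has not yet picked leads to a legal next pick. We also include a direct proof of their characterization of the mechanisms that are furthermore strategyproof, non-bossy, and neutral. Both proofs use only the definitions.
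\end{abstract}

\section{Introduction}

A division of indivisible goods should ideally be both fair and efficient. Two standard ways to make this precise are \emph{envy-freeness up to any good} (\EFX{}), due to \citet{CKM19}, and \emph{Pareto optimality} (\PO{}). With additive valuations these requirements can conflict \citep{PR20}, even if all values are positive \citep{MRT26}.

The conflict disappears under \emph{lexicographic preferences}, where an agent cares more about a good than about all lower-ranked goods together. The main theorem of \citet{HSVX21} describes every \EFX{}+\PO{} allocation in this domain. First let each agent pick one good, and then let the agents whom nobody envies pick the rest. Every outcome of this procedure is \EFX{}+\PO{}, and every \EFX{}+\PO{} allocation is an outcome.

The second assertion is the harder one, and its original proof has two stages. A trading-cycle argument shows that the allocation comes from \emph{some} picking sequence. That sequence may let an agent pick twice before another has picked once, so an exchange argument then moves first appearances forward, one after another, checking each time that the allocation survives.

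\paragraph{Our Contributions.}
We show that the second stage is unnecessary.

\begin{itemize}
\item \textbf{\EFX{}+\PO{}}: We reprove the full characterization (Theorem~\ref{thm:main}). The trading-cycle argument may be started at any agent, and we start it at one who has not yet picked. By \EFX{}, such an agent can point only to an agent who has not yet picked either. Thus the sequence comes out in the required form and is never rearranged. This observation replaces the entire exchange argument. The proof that the outputs are \EFX{}+\PO{} is in substance that of \citet{HSVX21}.

\item \textbf{\EFX{}+\PO{}+strategyproofness}: \citet{HSVX21} obtain their second characterization from a classification of quota mechanisms by \citet{HL19}. We deduce it from Theorem~\ref{thm:main} without that classification (Theorem~\ref{thm:mech}). The method here is that of \citet{S99}, and we claim no new idea for this part.
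\end{itemize}

\paragraph{Related Work.}
Letting agents point to the owners of their favorite goods is Gale's top trading cycles construction \citep{SS74}. Efficient allocations are known to arise from picking sequences, both with one good per agent \citep{AS98} and with several \citep{BK05,BL16}. \citet{AWX15} characterize the outcomes of restricted classes of sequences, such as recursively balanced ones, and \citet{ABL19} describe lexicographic Pareto optimality by the absence of improving cycles. Our cycle step is this standard one. What we add is its interaction with \EFX{}.

Later work applies the characterization to randomized allocation \citep{KPV25}, and studies \EFX{}+\PO{} allocations with chores \citep{HSVX23} or with ties \citep{HMW24}. We know of no earlier proof of its converse direction other than the original.

On the incentive side, \citet{S99} characterized serial dictatorship for one good per agent by reducing to profiles of identical preferences. \citet{HL19} use this reduction for lexicographic preferences over bundles, and \citet{BM24} remove the efficiency assumption from the resulting classification. \citet{CY26} reach quota serial dictatorships by first showing that the mechanism is a fixed picking sequence.

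\section{Preliminaries}

\paragraph{Model}
There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m$ goods. Agent $i$ ranks the goods by a strict linear order $\succ_i$, and ${\succ}=(\succ_1,\dots,\succ_n)$ is the \emph{profile}. An \emph{allocation} $A=(A_1,\dots,A_n)$ consists of pairwise disjoint, possibly empty, subsets of $M$, called \emph{bundles}. It is \emph{complete} if they cover $M$.

\paragraph{Lexicographic preferences}
For distinct bundles $X$ and $Y$, we have $X\succ_i Y$ exactly when $i$'s favorite good in the symmetric difference $X\sd Y$ belongs to $X$. This is a strict linear order on bundles, in which every bundle beats its proper subsets.

\paragraph{Envy and \EFX{}}
Agent $i$ \emph{envies} agent $j\neq i$ in $A$ if $A_j\succ_i A_i$. As the two bundles are disjoint, this says that $A_j$ contains $i$'s favorite good in $A_i\cup A_j$. The allocation is \EFX{} if there are no agents $i,j$ and good $g\in A_j$ with $A_j\setminus\{g\}\succ_i A_i$.

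\paragraph{Pareto optimality}
An allocation is \PO{} if no allocation makes some agent better off and none worse off. A \PO{} allocation is complete, since any agent would gain from receiving an unassigned good.

\paragraph{Picking}
An agent \emph{picks} by adding to her bundle her favorite good among those still unassigned.

\paragraph{Properties of mechanisms}
A \emph{mechanism} maps profiles to allocations. It is \EFX{} or \PO{} if all its outcomes are. It is \emph{strategyproof} if no agent can obtain a better bundle by misreporting her ranking. It is \emph{non-bossy} if a change in one agent's report that preserves her bundle always preserves the whole allocation. It is \emph{neutral} if it commutes with permutations of the goods.

\section{\EFX{} and Pareto Optimality}

We begin with a restatement of \EFX{} that was observed by \citet{HSVX21}.

\begin{prop}\label{prop:efx}
An allocation is \EFX{} precisely when no agent with two or more goods is envied.
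\end{prop}

\begin{proof}
Suppose $i$ envies $j$ and $|A_j|\ge 2$. Deleting from $A_j$ a good other than $i$'s favorite one preserves the envy, so \EFX{} fails. Conversely, if $A_j\setminus\{g\}\succ_i A_i$ for some $g\in A_j$, then $i$ envies $j$ and $A_j\setminus\{g\}$ is nonempty, so $|A_j|\ge2$.
\end{proof}

\paragraph{Description of algorithm}
Algorithm~\ref{alg:main} is the procedure of \citet{HSVX21}. A run is determined by an ordering $\sigma$ of the agents and the sequence $\tau$ chosen in Phase~2. Such a sequence always exists: the last agent of $\sigma$ lies in $U$, because her good was available when each of the others picked.

\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{A profile $\succ$ and an ordering $\sigma$ of the agents}
\textbf{Phase 1:} The agents pick once each in the order $\sigma$, stopping if the goods run out.\;
\textbf{Phase 2:} If goods remain, let $U$ be the set of agents unenvied at the end of Phase~1. Choose any sequence $\tau\in U^{m-n}$ and let its members pick in turn.\;
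\KwRet{the resulting allocation}
\caption{Two-phase picking}
\label{alg:main}
\end{algorithm}

Who envies whom is settled in Phase~1, however the other goods are distributed.

\begin{prop}\label{prop:envy}
Let $P$ be the allocation after every agent has picked once, and let $A$ be any allocation with $P_k\subseteq A_k$ for all $k\in N$. Then $i$ envies $j$ in $A$ if and only if she does so in $P$.
\end{prop}

\begin{proof}
Each good of $A_i\cup A_j$ outside $P_i\cup P_j$ is unassigned in $P$, so $i$ ranks it below her own pick. Hence $i$ has the same favorite good in $A_i\cup A_j$ as in $P_i\cup P_j$.
\end{proof}

\begin{thm}[\citealp{HSVX21}]\label{thm:main}
Every run of Algorithm~\ref{alg:main} returns an \EFX{}+\PO{} allocation, and every \EFX{}+\PO{} allocation is returned by some run.
\end{thm}

\begin{proof}
$(\Rightarrow)$ Let $A$ be the output of a run. An agent with two or more goods belongs to $U$, so she is unenvied in $A$ by Proposition~\ref{prop:envy}. Thus $A$ is \EFX{} by Proposition~\ref{prop:efx}.

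Next, let $B\ne A$ be any allocation. Among the goods that $B$ does not assign as $A$ does, let $g$ be the one picked first, say by agent $i$. All of $A_i\sd B_i$ was available when she picked $g$, so $A_i\succ_i B_i$. Thus $A$ is \PO{}.

\medskip
$(\Leftarrow)$ Let $A$ be \EFX{}+\PO{}, and call $i$ the \emph{owner} of the goods in $A_i$. We build a run in which every good is picked by its owner. Suppose this has been achieved so far, and that the set $R$ of remaining goods is nonempty.

Let each agent point to the owner of her favorite good in $R$. The arrows contain no cycle through two or more agents. Otherwise, modify $A$ by letting each agent on the cycle take that good from the next. Each of them gains her favorite good in $R$ and loses one other good of $R$, contradicting \PO{}. So, following the arrows from any agent, we reach an agent $j$ who points to herself. If $j$ picks now, she picks a good that she owns. It remains to ensure that the algorithm allows her to pick.

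\emph{In Phase 1}, start from an agent who has not picked. If such an agent $i$ points to $h\neq i$ on account of a good $g$, then she envies $h$ in $A$, because $A_i\subseteq R$. By Proposition~\ref{prop:efx}, $A_h=\{g\}\subseteq R$, so $h$ has not picked either. Hence $j$ has not picked, and we place her next in $\sigma$.

\emph{In Phase 2}, start anywhere. Agent $j$ owns both her Phase~1 good and a good in $R$. She is therefore unenvied in $A$ by Proposition~\ref{prop:efx}, and belongs to $U$ by Proposition~\ref{prop:envy}. We place her next in $\tau$.

After $m$ picks the allocation is $A$. (If $m<n$, append the unused agents to $\sigma$ in any order.)
\end{proof}

The next example shows why the starting agent matters.

\begin{example}
Consider the profile below, with the \EFX{}+\PO{} allocation $A$ underlined.
\begin{align*}
1:&\quad \underline{a}\succ \underline{b}\succ c\succ d\\
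2:&\quad \underline{c}\succ a\succ b\succ d\\
3:&\quad c\succ \underline{d}\succ a\succ b
\end{align*}
After agent $1$ picks $a$, she still points to herself. An unguided choice could therefore produce the sequence $1,1,2,3$, which yields $A$ but is not a run of Algorithm~\ref{alg:main}. Starting instead from agent $3$, who has not picked, we follow $3\to2\to2$ and let agent $2$ pick. Continuing gives the run $1,2,3,1$.
\end{example}

\begin{remark}
Algorithm~\ref{alg:main} amounts to a single rule: \emph{while goods remain, let any currently unenvied agent pick}. As long as some agent holds nothing, the unenvied agents are exactly those who hold nothing. Afterwards they are exactly the members of $U$, by Proposition~\ref{prop:envy}. So the \EFX{}+\PO{} allocations are the possible outcomes of the envy-graph procedure of \citet{LMMS04} when each recipient chooses her own good and no cycles are eliminated.
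\end{remark}

\section{Strategyproof Mechanisms}

For an ordering $\sigma$, let $f^\sigma$ be the mechanism that runs Algorithm~\ref{alg:main} and gives every pick of Phase~2 to the last agent of $\sigma$. Thus the first $n-1$ agents take one good each, while goods last, and the final agent receives the rest.

\begin{thm}[\citealp{HSVX21}]\label{thm:mech}
A mechanism is \EFX{}, \PO{}, strategyproof, non-bossy, and neutral if and only if it equals $f^\sigma$ for some ordering $\sigma$.
\end{thm}

\begin{proof}
$(\Leftarrow)$ The mechanism $f^\sigma$ is \EFX{}+\PO{} by Theorem~\ref{thm:main}, and it is neutral because it never uses the names of the goods. An agent's report affects neither the bundles of her predecessors nor the set they leave to her. She receives all of this set if she is last. Otherwise she receives at most one of its goods, and truthful reporting gives her the best one. Hence $f^\sigma$ is strategyproof. Her report affects her successors only through the bundle she removes, so $f^\sigma$ is non-bossy.

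\medskip
$(\Rightarrow)$ Let $f$ have the five properties, and fix a profile of identical rankings. By Theorem~\ref{thm:main}, the outcome of $f$ there comes from a run with some ordering $\sigma$. If this run reaches Phase~2, then the last agent envies all the others, so she is the only member of $U$. Hence $f$ and $f^\sigma$ agree on this profile. By neutrality they agree on all profiles of identical rankings.

Now let $\succ$ be any profile, let $A=f^\sigma(\succ)$, and let $\rhd$ rank the goods in the order in which they are picked, earliest first. If everyone reports $\rhd$, then $f^\sigma$ makes the same picks again. Therefore
\[
f(\rhd,\dots,\rhd)=f^\sigma(\rhd,\dots,\rhd)=A.
\]
Change the reports from $\rhd$ to $\succ_i$, one agent $i$ at a time. Suppose the outcome of $f$ is $A$ before $i$'s change and $B$ after it. If $B_i\neq A_i$, let $g$ be the $\rhd$-first good of $A_i\sd B_i$.
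\begin{itemize}
\item If $g\in B_i$, then agent $i$ with true ranking $\rhd$ gains by reporting $\succ_i$.
\item If $g\in A_i$, then in the run on $\succ$ she picked $g$ while all of $A_i\sd B_i$ was available. So $A_i\succ_i B_i$, and with true ranking $\succ_i$ she gains by reporting $\rhd$.
\end{itemize}
Both cases contradict strategyproofness. Thus $B_i=A_i$, and non-bossiness gives $B=A$. After all $n$ changes we obtain $f(\succ)=A=f^\sigma(\succ)$.
\end{proof}

\section{Concluding Remarks}

In the converse of Theorem~\ref{thm:main}, Pareto optimality supplies an agent whose next pick is correct, and \EFX{} ensures that such an agent can be found among those allowed to pick. The argument relies on strict rankings: with ties, a cycle of arrows need not be a Pareto improvement. It would be interesting to know whether a similar argument describes all \EFX{}+\PO{} allocations for the weakly lexicographic preferences studied by \citet{HMW24}.

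\end{document}
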